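\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{LE}[theorem]{Lemma}
\newtheorem{CO}[theorem]{Corollary}
\newtheorem{OB}[theorem]{Observation}
\newtheorem{Claim}[theorem]{Claim}
\newtheorem*{DEF}{Definition}

\newcommand{\mc}{\operatorname{mc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}

\title{Maximum cuts and rooted immersions\\ in highly edge connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine asymptotically, for every graph $H$, the edge connectivity which guarantees an immersion of $H$ on any prescribed set of branch vertices. It is $(1+o(1))M$, where $M$ is the size of a maximum cut of $H$. In particular, edge connectivity $(\frac14+o(1))t^2$ forces an immersion of $K_t$, and the constant $\frac14$ is optimal. The proof combines an exact sufficient condition for the existence of a multicommodity flow with a nearly lossless rounding theorem for flows in highly edge connected graphs. We also answer a question of Marx and Wollan on strong immersions in simple graphs.
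\end{abstract}

\section{Introduction}

All graphs in this article are finite and loopless, and two vertices may be joined by several edges. Our subject is the following containment relation.

\begin{DEF}
An \emph{immersion} of a graph $H$ in a graph $G$ consists of
\begin{itemize}
\item[a.] an injection $\pi:V(H)\to V(G)$, whose values are the \emph{branch vertices}, and
\item[b.] pairwise edge-disjoint paths $\pi(f)$ in $G$, one for each $f\in E(H)$, such that $\pi(f)$ joins $\pi(x)$ to $\pi(y)$ when $f$ has ends $x$ and $y$. These are the \emph{composite paths}.
\end{itemize}
The immersion is \emph{strong} if no composite path has a branch vertex in its interior.
\end{DEF}

Marx and Wollan \cite{MW} asked how much edge connectivity it takes to force an immersion of a given graph $H$. They showed that the maximum degree of $H$ is enough, if it is at least four and $G$ has large tree-cut width. Without an assumption on the width, much more may be needed. Let $P_{k,n}$ be the path on $n$ vertices with every edge replaced by $k$ parallel edges. It is $k$-edge connected. If it contains an immersion of $K_t$, then some class of parallel edges has $\lfloor t/2\rfloor$ branch vertices on one side and $\lceil t/2\rceil$ on the other, so $k\ge\lfloor t^2/4\rfloor$.

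We study the question with no assumption on $G$ other than its connectivity, and with the branch vertices given in advance.

\begin{DEF}
The \emph{rooted threshold} $r(H)$ is the least $k$ such that, for every $k$-edge connected graph $G$, every injection $V(H)\to V(G)$ extends to an immersion of $H$ in $G$.
\end{DEF}

Let $\mc(H)$ be the largest number of edges in a cut of $H$. Join two large cliques by $\mc(H)-1$ edges, and place the two sides of a maximum cut of $H$ in different cliques. The resulting graph is $(\mc(H)-1)$-edge connected and the placement does not extend to an immersion. Thus $r(H)\ge\mc(H)$. Our main result is that this trivial bound is asymptotically correct for every $H$.

\begin{theorem}\label{thm:main}
Let $H$ be a graph with at least one edge and let $M=\mc(H)$. Then
\[
M\le r(H)\le M+100\,\bigl(M\ln(16M)\bigr)^{2/3}.
\]
\end{theorem}

When $H$ has few vertices and many parallel edges, the error term need not depend on the number of edges at all.

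\begin{theorem}\label{thm:few}
If $H$ has $t\ge 2$ vertices, then $r(H)\le \mc(H)+16t^2$.
\end{theorem}

Since $\mc(K_t)=\lfloor t^2/4\rfloor$, Theorem \ref{thm:main} shows that the graphs $P_{k,n}$ are asymptotically extremal for cliques, whether or not the branch vertices are prescribed.

\begin{CO}\label{cor:clique}
The least $k$ such that every $k$-edge connected graph on at least $t$ vertices contains an immersion of $K_t$ is $(\frac14+o(1))t^2$.
\end{CO}

The closest earlier work concerns weak linkages. A graph is \emph{weakly $m$-linked} if any $m$ pairs of vertices can be joined by edge-disjoint paths. Thomassen \cite{T} conjectured that, for odd $m$, every $m$-edge connected graph is weakly $m$-linked. After a series of results of Okamura, including \cite{O1,O2}, Huck \cite{Hu} proved that edge connectivity $m+1$ suffices for odd $m$. This gives $r(H)\le|E(H)|+2$, which to our knowledge was the best general bound. For bipartite $H$ we have $\mc(H)=|E(H)|$, and Huck's theorem is sharper than Theorem \ref{thm:main}. In particular, we do not settle Thomassen's conjecture. In general, however, $|E(H)|$ can be almost twice $\mc(H)$, and Theorem \ref{thm:main} shows that the maximum cut is the parameter which governs the problem. For $K_t$, Huck's theorem gives $(\frac12+o(1))t^2$.

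It is perhaps unexpected that cuts should give the right answer. The cut condition does not guarantee even a fractional multicommodity flow, and the gap can be logarithmic \cite{LR}. We show that there is no gap if the \emph{smallest} cut of $G$ is compared with the \emph{largest} cut of $H$: in every $\mc(H)$-edge connected graph, the edges of $H$ can be routed fractionally (Corollary \ref{cor:frac}). To pass to edge-disjoint paths we prove a general rounding theorem (Theorem \ref{thm:round}). It says that in a $k$-edge connected graph on $n$ vertices, a fractional routing of up to about $\eps^3k^2/\ln^2n$ pairs can be made integral, provided it leaves an $\eps$ fraction of each edge unused. Rao and Zhou \cite{RZ} rounded flows with any number of pairs in graphs of polylogarithmic edge connectivity, but with a polylogarithmic loss, which we cannot afford here.

We also settle a question left open in \cite{MW}, namely whether the main theorem of that article holds for strong immersions in simple graphs. This is independent of the results above. It is a short deduction from \cite{MW} and a theorem of Dvo\v{r}\'ak and Klimo\v{s}ov\'a \cite{DK}, who proved the case $k=4$.

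\begin{theorem}\label{thm:strong}
For all $k\ge4$ and $n\ge1$ there is a number $w$ with the following property. Every $k$-edge connected simple graph of tree-cut width greater than $w$ contains a strong immersion of every $n$-vertex graph of maximum degree at most $k$.
\end{theorem}

The article is organized as follows. Section \ref{sec:frac} contains the theorem on fractional routings. In Section \ref{sec:small}, we reduce to the case that $G$ is not much larger than $H$. Section \ref{sec:round} is devoted to the rounding theorem. In Section \ref{sec:main}, we prove Theorems \ref{thm:main} and \ref{thm:few}, and deduce an asymptotically optimal structure theorem for Eulerian graphs with no $K_t$ immersion. Theorem \ref{thm:strong} is proved in Section \ref{sec:strong}.

We end this section with notation. For $X\subseteq V(G)$, we write $\delta(X)$ for the set of edges with exactly one end in $X$, and $d(X)=|\delta(X)|$. A set $X$ \emph{separates} $u$ and $v$ if it contains exactly one of them. The maximum number of edge-disjoint $u$--$v$ paths is $\lambda_G(u,v)$. For a function $w$ on the edges and $F\subseteq E(G)$, we put $w(F)=\sum_{e\in F}w(e)$. A \emph{demand} is a pair of distinct vertices, called its \emph{terminals}. A list of demands may contain repetitions. A \emph{routing} of demands $(u_1,v_1),\dots,(u_m,v_m)$ is a family of pairwise edge-disjoint paths $P_1,\dots,P_m$ such that $P_i$ joins $u_i$ and $v_i$. An injection $\pi:V(H)\to V(G)$ defines one demand for each edge of $H$, and it extends to an immersion exactly when these demands have a routing.

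\section{Fractional routings}\label{sec:frac}

In this section, we prove the fractional form of Theorem \ref{thm:main}, which has no error term.

\begin{DEF}
A \emph{fractional routing} of the demands $(u_1,v_1),\dots,(u_m,v_m)$ assigns to each $i$ a probability distribution on the $u_i$--$v_i$ paths. Let $b_i(e)$ be the probability that the $i$th path uses the edge $e$. The \emph{congestion} of the fractional routing is $\max_e\sum_i b_i(e)$.
\end{DEF}

Given lengths $\ell(e)\ge0$ on the edges, let $\dist_\ell$ denote shortest path distance. We use the following form of linear programming duality, due to Iri and to Onaga and Kakusho; see \cite[Chapter 70]{S}.

\begin{theorem}\label{thm:dual}
Demands $(u_1,v_1),\dots,(u_m,v_m)$ in a connected graph $G$ have a fractional routing of congestion at most $\gamma$ if and only if
\[
\sum_{i=1}^m\dist_\ell(u_i,v_i)\le\gamma\sum_{e\in E(G)}\ell(e)
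\]
for every choice of nonnegative lengths $\ell$.
\end{theorem}

The next theorem allows each demand to be weighted by its own local connectivity. The sets $X_{e,\theta}$ in the proof are weighted versions of the half-spaces which Djokovi\'c \cite{Dj} and Winkler \cite{Wi} used to study isometric embeddings of graphs.

\begin{theorem}\label{thm:frac}
Let $(u_1,v_1),\dots,(u_m,v_m)$ be demands in a connected graph $G$, and put $\lambda_i=\lambda_G(u_i,v_i)$. Suppose that for every $X\subseteq V(G)$,
\begin{equation}\label{eq:hyp}
\sum_{i:\ X\text{ separates }u_i,v_i}\frac1{\lambda_i}\le\gamma .
\end{equation}
Then the demands have a fractional routing of congestion at most $\gamma$.
\end{theorem}

\begin{proof}
Fix nonnegative lengths $\ell$ and write $\dist=\dist_\ell$. For each edge $e$, name its ends $a$ and $b$, and define
\[
g_e(v)=\dist(v,a)-\dist(v,b)\qquad(v\in V(G)).
\]
By the triangle inequality, $-\ell(e)\le g_e(v)\le\ell(e)$. For $\theta$ in this interval, let $X_{e,\theta}=\{v:g_e(v)>\theta\}$. The set of those $\theta$ for which $X_{e,\theta}$ separates $u_i$ and $v_i$ is an interval of length $|g_e(u_i)-g_e(v_i)|$. Applying (\ref{eq:hyp}) to $X_{e,\theta}$ and integrating over $\theta$, we obtain
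\begin{equation}\label{eq:edge}
\sum_{i=1}^m\frac{|g_e(u_i)-g_e(v_i)|}{\lambda_i}\le 2\gamma\,\ell(e)\qquad\text{for every edge }e.
\end{equation}

We now exchange the roles of edges and demands. Fix $i$ and define
\[
\varphi_i(x)=\dist(u_i,x)-\dist(v_i,x)\qquad(x\in V(G)).
\]
For an edge $e$ with ends $a$ and $b$ as above, expanding both sides shows that
\[
g_e(u_i)-g_e(v_i)=\varphi_i(a)-\varphi_i(b).
\]
Moreover, $\varphi_i(v_i)-\varphi_i(u_i)=2\dist(u_i,v_i)$. Hence the sum of $|g_e(u_i)-g_e(v_i)|$ over the edges of any $u_i$--$v_i$ path is at least $2\dist(u_i,v_i)$. There are $\lambda_i$ such paths which are pairwise edge-disjoint, and so
\begin{equation}\label{eq:demand}
2\dist(u_i,v_i)\le\sum_{e\in E(G)}\frac{|g_e(u_i)-g_e(v_i)|}{\lambda_i}\qquad\text{for every }i.
\end{equation}
Sum (\ref{eq:demand}) over $i$ and apply (\ref{eq:edge}). This gives $\sum_i\dist(u_i,v_i)\le\gamma\sum_e\ell(e)$, and Theorem \ref{thm:dual} completes the proof.
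\end{proof}

\begin{CO}\label{cor:frac}
Let $k\ge1$, let $G$ be $k$-edge connected, and let $\pi:V(H)\to V(G)$ be an injection. The demands defined by $\pi$ have a fractional routing of congestion at most $\mc(H)/k$.
\end{CO}

\begin{proof}
The demands separated by a set $X$ correspond to the edges of $H$ leaving $\pi^{-1}(X)$. There are at most $\mc(H)$ of them, and each has $\lambda_i\ge k$.
\end{proof}

\section{Bounding the number of vertices}\label{sec:small}

The rounding theorem of the next section depends on the number of vertices of $G$. Here we show that this number may be assumed to be linear in $|V(H)|$. Reductions of this kind are standard in the study of weak linkages; we include a proof of the version we need.

For $W\subseteq V(G)$, a \emph{$W$-reduction} of $G$ is a graph $G'$ with $W\subseteq V(G')$ which has an immersion in $G$ fixing every vertex of $W$. If demands with terminals in $W$ have a routing in $G'$, then they have one in $G$: replace each edge by its composite path, and shorten the resulting walks to paths. For the same reason, a $W$-reduction of a $W$-reduction is a $W$-reduction.

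We require two classical theorems. The first is Mader's splitting theorem; see also \cite{F}.

\begin{theorem}[\cite{M}]\label{thm:mader}
Let $s$ be a vertex of even degree in a graph $G$, incident with no cut-edge. The edges at $s$ can be partitioned into pairs so that the following holds. If $G'$ is obtained from $G-s$ by adding an edge $xy$ for each pair $\{sx,sy\}$ with $x\ne y$, then $\lambda_{G'}(u,v)=\lambda_G(u,v)$ for all distinct $u,v\in V(G')$.
\end{theorem}

We say that $G'$ is obtained by \emph{splitting off} $s$. It is a $W$-reduction of $G$ whenever $s\notin W$.

\begin{theorem}[\cite{GH}]\label{thm:GH}
For every graph $G$ there is a tree $T$ on the vertex set $V(G)$ with the following property. Give each edge $f$ of $T$ the weight $d(X_f)$, where $X_f$ is the vertex set of a component of $T-f$. Then for all distinct $u$ and $v$, the least weight on the $u$--$v$ path of $T$ equals $\lambda_G(u,v)$.
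\end{theorem}

\begin{LE}\label{lem:small}
Let $k\ge2$ be even, let $G$ be $k$-edge connected, and let $W\subseteq V(G)$ with $|W|=t\ge2$. Then $G$ has a $k$-edge connected $W$-reduction with at most $4t$ vertices.
\end{LE}

\begin{proof}
Replacing $G$ by a suitable $W$-reduction, we may assume that no $k$-edge connected $W$-reduction of $G$ has a smaller value of $|V|+|E|$. Call a set $X\subseteq V(G)$ \emph{tight} if $d(X)=k$. We will use the following consequence of Menger's theorem. If $X$ is tight and $x\in X$, then there are $k$ edge-disjoint paths starting at $x$, each consisting of a path in $G[X]$ followed by one edge of $\delta(X)$. We call them a \emph{fan} from $x$. Every edge of $\delta(X)$ lies on exactly one path of the fan.

\begin{Claim}\label{cl:meets}
Every tight set meets $W$.
\end{Claim}

\begin{proof}
Suppose that $X$ is tight and disjoint from $W$. If $X=\{s\}$, then $s$ has even degree $k$, and splitting off $s$ contradicts minimality. Otherwise, identify $X$ to a single vertex and delete the loops. The resulting graph is smaller and $k$-edge connected. A fan from any vertex of $X$ shows that it is a $W$-reduction, again a contradiction.
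\end{proof}

\begin{Claim}\label{cl:nested}
If $X\subsetneq X'$ are tight, then $X'\setminus X$ meets $W$.
\end{Claim}

\begin{proof}
Suppose not, and let $Y=V(G)\setminus X'$. Take $k$ edge-disjoint paths from $X$ to $Y$ whose interiors lie in $X'\setminus X$. Every edge of $\delta(X)$ is the first edge of exactly one of them, and every edge of $\delta(Y)$ is the last edge of exactly one of them. Let $G'$ consist of $G[X]$, $G[Y]$, and one new edge joining the ends of each of the $k$ paths. This is a $W$-reduction smaller than $G$.

Given $x\in X$ and $y\in Y$, a fan from $x$ and a fan from $y$ combine through the new edges into $k$ edge-disjoint $x$--$y$ paths in $G'$. Every nonempty proper subset of $X\cup Y$ separates some $x\in X$ from some $y\in Y$. Thus $G'$ is $k$-edge connected, a contradiction.
\end{proof}

Fix $w_0\in W$ and let $T$ be the tree of Theorem \ref{thm:GH}. For each edge $f$ of $T$, choose $X_f$ to be the side not containing $w_0$. Let $\mathcal L$ be the family of those sets $X_f$ which are tight. Any two members of $\mathcal L$ are disjoint or nested. By Claims \ref{cl:meets} and \ref{cl:nested}, their intersections with $W$ are nonempty and distinct. These intersections form a laminar family on the $t-1$ elements of $W\setminus\{w_0\}$, and so $|\mathcal L|\le2t-3$.

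Let $e=uv$ be an edge of $G$. By minimality $G-e$ is not $k$-edge connected, so $\lambda_G(u,v)=k$. By the choice of $T$, some member of $\mathcal L$ separates $u$ and $v$. It follows that $|E(G)|\le k|\mathcal L|\le k(2t-3)$. As every vertex has degree at least $k$, we have $|V(G)|\le4t-6$.
\end{proof}

\section{Rounding a fractional routing}\label{sec:round}

Demands which share a terminal can be routed by Menger's theorem. More generally, several demands can be routed through a common vertex. We record this in the form we will use.

\begin{OB}\label{obs:menger}
Consider a list of demands in a graph $G$, and a vertex $z$. Suppose that every set $X\subseteq V(G)\setminus\{z\}$ contains at most $d(X)$ terminals, counted with multiplicity. Then the demands have a routing. In particular, any $m$ demands in a $2m$-edge connected graph have a routing.
\end{OB}

Indeed, Menger's theorem provides edge-disjoint paths to $z$, one from each occurrence of a terminal. The two paths belonging to a demand together contain a path joining its terminals.

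Our plan is to choose a small set of vertices, the hubs, such that sending every demand through a hub adds little to the congestion. We then divide both the demands and the edges at random among the hubs, and apply Observation \ref{obs:menger} to each hub separately. Splitting a highly edge connected graph at random goes back to Karger \cite{K}, and was applied to edge-disjoint paths in \cite{RZ}. Grouping terminals around a few centres is also a familiar step in routing algorithms; see \cite{CKS}. The union bounds rest on the cut counting theorem of Karger and Stein.

\begin{theorem}[\cite{KS}]\label{thm:KS}
Let $j,k\ge1$ be integers and let $G$ be a $k$-edge connected graph on $n$ vertices. There are at most $n^{2j}$ partitions of $V(G)$ into two nonempty sets with at most $jk$ edges between them.
\end{theorem}

\begin{LE}\label{lem:sum}
Let $k\ge1$ and let $G$ be $k$-edge connected with $n\ge2$ vertices. Then
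\[
\sum_{\emptyset\ne X\subsetneq V(G)}n^{-7d(X)/k}<\frac1n .
\]
\end{LE}

\begin{proof}
For each $j\ge1$, at most $2n^{2j+2}$ sets $X$ satisfy $jk\le d(X)<(j+1)k$. The sum is therefore at most $\sum_{j\ge1}2n^{2-5j}=2n^2/(n^5-1)$, which is less than $1/n$.
\end{proof}

We can now state and prove the rounding theorem.

\begin{theorem}\label{thm:round}
Let $k\ge1$, let $G$ be a $k$-edge connected graph on $n\ge2$ vertices, and let $0<\eps<1$. Suppose that $m$ demands in $G$ have a fractional routing of congestion at most $1-\eps$, and that
\begin{equation}\label{eq:size}
\eps^3k^2\ge10^5\,m\,(\ln n)^2 .
\end{equation}
Then the demands have a routing.
\end{theorem}

\begin{proof}
Let the demands be $(u_1,v_1),\dots,(u_m,v_m)$, and let $b_i(e)$ describe the given fractional routing. Write $V=V(G)$ and $L=\ln n$. By Observation \ref{obs:menger} we may assume that $2m>k$. Then (\ref{eq:size}) and $L\ge\ln2$ imply
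\begin{equation}\label{eq:big}
\eps^2k\ge\eps^3k\ge5\cdot10^4L^2\ge490L .
\end{equation}
For $X\subseteq V$, let $\sigma(X)$ be the number of indices $i$ with $u_i\in X$.

\begin{Claim}\label{cl:hubs}
There is a nonempty set $R\subseteq V$ with $|R|\le\eps^2k/(245L)$ such that $\sigma(X)\le\eps\,d(X)/8$ for all $X\subseteq V\setminus R$.
\end{Claim}

\begin{proof}
Let $q=56L/(\eps k)$, which is less than $1$ by (\ref{eq:big}). Select each index $i$ independently with probability $q$. Let $R$ consist of the vertices $u_i$ with $i$ selected, together with one fixed vertex. If $X$ is a nonempty proper subset of $V$ with $\sigma(X)>\eps d(X)/8$, then the probability that $X$ misses $R$ is at most
\[
(1-q)^{\sigma(X)}\le\exp\bigl(-q\eps d(X)/8\bigr)=n^{-7d(X)/k}.
\]
By Lemma \ref{lem:sum}, the probability that some such $X$ misses $R$ is less than $1/2$. By Markov's inequality, the probability that more than $2qm$ indices are selected is at most $1/2$. Hence there is an outcome in which neither happens. For this outcome, (\ref{eq:size}) and (\ref{eq:big}) give
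\[
|R|\le\frac{112\,mL}{\eps k}+1\le\frac{\eps^2k}{490L}+\frac{\eps^2k}{490L},
\]
as required.
\end{proof}

Fix such a set $R$, call its elements \emph{hubs}, and let $h=|R|$. For $X\subseteq V$, let $\tau_i(X)=|X\cap\{u_i,v_i\}|$. We first divide the demands and the edges among the hubs fractionally.

\begin{Claim}\label{cl:divide}
There are nonnegative numbers $y_{iz}$ and $w_z(e)$, for $1\le i\le m$, $z\in R$ and $e\in E(G)$, such that
\begin{enumerate}
\item $\sum_{z\in R}y_{iz}=1$ for every $i$,
\item $\sum_{z\in R}w_z(e)\le1-3\eps/4$ for every $e$, and
\item $\sum_i y_{iz}\tau_i(X)\le w_z(\delta(X))$ for every $z\in R$ and every $X\subseteq V\setminus\{z\}$.
\end{enumerate}
\end{Claim}

\begin{proof}
Give every edge capacity $\eps/8$. By Claim \ref{cl:hubs} and the max-flow min-cut theorem, we can simultaneously send one unit of flow from $u_i$ to $R$ for every $i$. Decompose this flow into paths, allowing a path of length zero when $u_i\in R$. Let $y_{iz}$ be the part of the $i$th unit which ends at $z$. Let $a_z(e)$ be the total flow through $e$ on paths ending at $z$, so that $\sum_z a_z(e)\le\eps/8$. Define
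\[
w_z(e)=2a_z(e)+\sum_i y_{iz}\,b_i(e).
\]
Then 1 holds, and $\sum_z w_z(e)\le\eps/4+(1-\eps)$, which is 2.

Let $z\in R$ and $z\notin X$. The flow from $X$ to $z$ crosses $\delta(X)$, so $\sum_{i:u_i\in X}y_{iz}\le a_z(\delta(X))$. If $X$ separates $u_i$ and $v_i$, then $b_i(\delta(X))\ge1$. Consequently $\tau_i(X)\le2+b_i(\delta(X))$ when $u_i\in X$, and $\tau_i(X)\le b_i(\delta(X))$ when $u_i\notin X$. Multiplying by $y_{iz}$ and summing over $i$ gives 3.
\end{proof}

Now assign demand $i$ to the hub $z$ with probability $y_{iz}$, and assign the edge $e$ to $z$ with probability
\[
p_z(e)=\Bigl(1+\frac\eps2\Bigr)w_z(e)+\frac{\eps}{4h}.
\]
Each demand goes to exactly one hub, each edge goes to at most one hub, and the choices for different demands and edges are independent. This is possible because
\[
\sum_{z\in R}p_z(e)\le\Bigl(1+\frac\eps2\Bigr)\Bigl(1-\frac{3\eps}4\Bigr)+\frac\eps4\le1 .
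\]
For a hub $z$ and a nonempty set $X\subseteq V\setminus\{z\}$, let $A_{z,X}$ be the sum of $\tau_i(X)$ over the demands assigned to $z$. Let $B_{z,X}$ be the number of edges of $\delta(X)$ assigned to $z$.

\begin{Claim}\label{cl:prob}
The probability that $A_{z,X}>B_{z,X}$ is at most $n^{-7d(X)/k}$.
\end{Claim}

\begin{proof}
Write $A=A_{z,X}$ and $B=B_{z,X}$, and put
\[
\theta=\frac\eps8,\qquad U=w_z(\delta(X)),\qquad s=\frac{\eps\,d(X)}{4h}.
\]
Then $\EE A\le U$ by Claim \ref{cl:divide}, and $\EE B=(1+4\theta)U+s$.

The variable $A$ is a sum of independent variables with values in $[0,2]$. For $0\le x\le2$, convexity gives $e^{\theta x}\le1+x(e^{2\theta}-1)/2\le1+x(\theta+2\theta^2)$. Hence
\[
\EE\,e^{\theta A}\le\exp\bigl(\theta(1+2\theta)U\bigr).
\]
The variable $B$ is a sum of independent indicators, and $1-e^{-\theta}\ge\theta(1-\theta/2)$. Hence
\[
\EE\,e^{-\theta B}\le\exp\bigl(-\theta(1-\theta/2)\bigl((1+4\theta)U+s\bigr)\bigr).
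\]
Since $\theta\le1/8$, we have $(1-\theta/2)(1+4\theta)\ge1+2\theta$. As $A$ and $B$ are independent, it follows that
\[
\Pr[A>B]\le\EE\,e^{\theta(A-B)}\le\exp\bigl(-\theta(1-\theta/2)s\bigr)\le\exp\Bigl(-\frac{\eps^2d(X)}{35h}\Bigr).
\]
Finally, $h\le\eps^2k/(245L)$, so the last expression is at most $\exp(-7Ld(X)/k)$.
\end{proof}

There are at most $n$ hubs. By Claim \ref{cl:prob} and Lemma \ref{lem:sum}, there is an outcome in which $A_{z,X}\le B_{z,X}$ for all $z$ and $X$. For each hub $z$, Observation \ref{obs:menger} now routes the demands assigned to $z$ using only edges assigned to $z$. Different hubs use different edges, so together these paths form a routing of all the demands.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

It remains to put the three preceding sections together.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound was proved in the introduction. For the upper bound, isolated vertices of $H$ play no role, so we may delete them. Let $t=|V(H)|$ and $m=|E(H)|$. Then $2\le t\le2m$. Also $m\le2M$, since a random cut contains half of the edges on average.

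Put $\Lambda=(M\ln(16M))^{2/3}$, and note that $\Lambda\ge1$. Let $G$ have edge connectivity at least $M+100\Lambda$, and let $\pi:V(H)\to V(G)$ be an injection. There is an even integer $k\ge M+99\Lambda$ such that $G$ is $k$-edge connected. We must route the $m$ demands defined by $\pi$. By Observation \ref{obs:menger}, we may assume that $k<2m\le4M$. By Lemma \ref{lem:small}, applied to $W=\pi(V(H))$, we may assume that $G$ has $n\le4t\le16M$ vertices.

Let $\eps=(k-M)/k$. By Corollary \ref{cor:frac}, the demands have a fractional routing of congestion at most $1-\eps$. Moreover,
\[
\eps^3k^2=\frac{(k-M)^3}{k}\ge\frac{99^3M^2(\ln(16M))^2}{4M}\ge\frac{99^3}{8}\,m(\ln n)^2\ge10^5\,m(\ln n)^2 .
\]
Theorem \ref{thm:round} provides the routing.
\end{proof}

Corollary \ref{cor:clique} follows at once: Theorem \ref{thm:main} gives the upper bound and the graphs $P_{k,n}$ give the lower bound. For Theorem \ref{thm:few}, we replace the random rounding by a vertex of a polytope.

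\begin{proof}[Proof of Theorem \ref{thm:few}]
Let $M=\mc(H)$ and $m=|E(H)|$. Let $G$ be $(M+16t^2)$-edge connected, and fix an injection $V(H)\to V(G)$. Choose an even $k\in\{M+16t^2-1,\,M+16t^2\}$. By Lemma \ref{lem:small}, we may assume instead that $G$ is $k$-edge connected and has $n\le4t$ vertices. Let $c_{xy}$ be the number of edges between $x$ and $y$.

Introduce a nonnegative variable for each pair consisting of a demand and a path joining its terminals in the underlying simple graph of $G$. Require that the variables of each demand sum to $1$. For each pair of vertices $x,y$, require that the variables of the paths using $xy$ sum to at most $c_{xy}M/k$. These constraints define a polytope, which is nonempty by Corollary \ref{cor:frac}. A vertex of the polytope has at most $m+\binom n2$ nonzero coordinates, and each demand accounts for at least one. Thus all but at most $\binom n2$ demands have a single path of value $1$.

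At most $c_{xy}M/k$ of these paths use $xy$, so we can realize them as edge-disjoint paths of $G$. Among the unused edges, every cut retains at least a $1-M/k$ fraction of its size. The unused edges therefore form a spanning subgraph of edge connectivity at least $k-M\ge n(n-1)$. By Observation \ref{obs:menger}, this subgraph routes the remaining demands.
\end{proof}

We next give a structural consequence. A \emph{tree-cut decomposition} of $G$ is a tree $T$ together with pairwise disjoint sets, called \emph{bags}, which are indexed by $V(T)$ and have union $V(G)$. Each edge of $T$ splits the bags into two groups and so defines a cut of $G$. The \emph{adhesion} is the largest size of such a cut. DeVos, McDonald, Mohar and Scheide \cite{DMMS} and Wollan \cite{W} showed that graphs with no $K_t$ immersion have tree-cut decompositions of adhesion less than $t^2$ into simple pieces. In the form given in \cite{DMMS}, every bag has fewer than $t$ vertices. For Eulerian graphs, their argument combined with Theorem \ref{thm:main} gives the optimal leading constant.

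\begin{CO}\label{cor:structure}
Let $t\ge2$, and let $G$ be a graph with all degrees even and with no immersion of $K_t$. Then $G$ has a tree-cut decomposition in which every bag has fewer than $t$ vertices and whose adhesion is less than $r(K_t)=(\frac14+o(1))t^2$.
\end{CO}

\begin{proof}
Let $k=r(K_t)$. Suppose that some set $W$ of $t$ vertices satisfies $\lambda_G(u,v)\ge k$ for all distinct $u,v\in W$. A graph with all degrees even has no cut-edge, and splitting off a vertex keeps all degrees even. So we can split off the vertices outside $W$ one at a time, using Theorem \ref{thm:mader}. The result is a $k$-edge connected $W$-reduction on $t$ vertices. It contains an immersion of $K_t$, and hence so does $G$, a contradiction.

Now take the tree of Theorem \ref{thm:GH} and contract all its edges of weight at least $k$. Let the bags be the sets of vertices which were identified. Any two vertices of a bag are joined by $k$ edge-disjoint paths, so each bag has fewer than $t$ vertices. The remaining edges of the tree define cuts of size less than $k$.
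\end{proof}

The constant $\frac14$ cannot be lowered, as $P_{k,t}$ shows for even $k<\lfloor t^2/4\rfloor$. The parity assumption cannot be dropped either. Let $t\ge6$ be a multiple of three, and take three disjoint sets of $t/3$ vertices. Join any two vertices of the same set by $t^2$ parallel edges. Fix one vertex in each set, and add $t^2/3-1$ new vertices of degree three, each adjacent to the three fixed vertices. Any two of the $t$ original vertices are joined by $t^2/3-1$ edge-disjoint paths, so no cut of smaller size separates them. An immersion of $K_t$ would have the original vertices as its branch vertices. It would need $t^2/3$ composite paths through the new vertices, but each new vertex can carry only one. The same example shows that in Theorem \ref{thm:main} it is not enough to assume high connectivity between the branch vertices alone.

We do not know whether the error term in Theorem \ref{thm:main} can be replaced by an absolute constant. By Huck's theorem it can when $H$ is bipartite, and by Theorem \ref{thm:few} it can when $|V(H)|$ is bounded.

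\section{Simple graphs with no strong immersion of $H$}\label{sec:strong}

In this last section we prove Theorem \ref{thm:strong}. We use tree-cut width only through the following theorem, and refer to \cite{MW} for its definition.

\begin{theorem}[\cite{MW}]\label{thm:MW}
For all $k\ge4$ and $n\ge1$ there is a number $g(k,n)$ such that every $k$-edge connected graph of tree-cut width greater than $g(k,n)$ contains an immersion of every graph with at most $n$ vertices and maximum degree at most $k$.
\end{theorem}

In \cite{MW} the immersed graph has maximum degree exactly $k$. The form above follows by adding a star $K_{1,k}$ as a new component. We also need a result of Dvo\v{r}\'ak and Klimo\v{s}ov\'a.

\begin{theorem}[\cite{DK}]\label{thm:DK}
For all $k\ge3$ and $n\ge1$ there is an integer $D$ such that every $k$-edge connected simple graph with a vertex of degree greater than $D$ contains a strong immersion of every $n$-vertex graph of maximum degree at most $k$.
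\end{theorem}

It remains to deal with host graphs of bounded degree. There, an immersion of a suitable larger graph yields a strong immersion of $H$.

\begin{LE}\label{lem:weakstrong}
Let $k\ge3$ and $D\ge1$, and let $H$ be an $n$-vertex graph of maximum degree at most $k$. There is a graph $H'$ of maximum degree at most $k$, with a number of vertices bounded in terms of $k$, $n$ and $D$, such that the following holds. Every graph of maximum degree at most $D$ which contains an immersion of $H'$ contains a strong immersion of $H$.
\end{LE}

\begin{proof}
Let $N=2Dn+1$. For each $x\in V(H)$, take \emph{copies} $x^1,\dots,x^N$. For each edge $e$ of $H$, each end $x$ of $e$ and each $1\le i\le N$, add a path which starts at $x^i$ and continues through new vertices $(e,x,i,1),\dots,(e,x,i,N)$. We say that $x^i$ \emph{owns} the edges of this path. Finally, for each edge $e$ with ends $x$ and $y$ and all $i,j$, join $(e,x,i,j)$ to $(e,y,j,i)$ by an edge owned by both $x^i$ and $y^j$. This defines $H'$. The copy $x^i$ has the same degree as $x$, and the new vertices have degree at most three. Every edge has one or two owners.

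Let $\pi$ be an immersion of $H'$ in a graph $G$ of maximum degree at most $D$. For a copy $c$, let $B(c)$ be the set of owners of those edges $f$ for which $\pi(f)$ contains $\pi(c)$. At most $D$ composite paths contain $\pi(c)$, so $|B(c)|\le2D$.

Choose one copy $c(x)$ of each $x\in V(H)$, uniformly and independently. Fix $z\in V(H)$ and condition on $c(z)$. The probability that $c(x)\in B(c(z))$ for some $x\ne z$ is at most $2D/N$. Since $2Dn/N<1$, there is a choice for which $c(x)\notin B(c(z))$ whenever $x\ne z$.

Let $e$ be an edge of $H$ with ends $x$ and $y$, and write $c(x)=x^i$ and $c(y)=y^j$. Let $Q_e$ be the path of $H'$ which runs from $x^i$ to $(e,x,i,j)$ along the path added for $e$, crosses to $(e,y,j,i)$, and returns in the same way to $y^j$. The paths $Q_e$ are pairwise edge-disjoint, and each edge of $Q_e$ is owned by $c(x)$ or by $c(y)$. Hence the union of the paths $\pi(f)$, for $f\in E(Q_e)$, contains no vertex $\pi(c(z))$ with $z\notin\{x,y\}$. Choose in this union a path from $\pi(c(x))$ to $\pi(c(y))$. The paths chosen for the edges of $H$ form a strong immersion with branch vertices $\pi(c(x))$, $x\in V(H)$.
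\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Let $D$ be as in Theorem \ref{thm:DK}, let $n'$ be the bound on $|V(H')|$ from Lemma \ref{lem:weakstrong}, and put $w=g(k,n')$. Let $G$ be a $k$-edge connected simple graph of tree-cut width greater than $w$. If $G$ has a vertex of degree greater than $D$, then Theorem \ref{thm:DK} applies. Otherwise, Theorem \ref{thm:MW} gives an immersion of $H'$ in $G$, and Lemma \ref{lem:weakstrong} gives a strong immersion of $H$.
\end{proof}

\end{document}
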